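\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\BLO}{{\rm BLO}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\vf}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The maximal operator from BMO to BLO]{A short proof of the sharp $\BMO\to\BLO$ estimates for the maximal operator on $\alpha$-trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp estimates of Os\c{e}kowski, Slavin, and Vasyunin for the dyadic maximal operator acting from BMO to BLO. It yields the optimal decay function, the extension to $\alpha$-trees, and the exact Bellman function. The induction follows the density of a stopping set instead of the average of the function. The lengthy verification of $\alpha$-concavity is thereby replaced with a sum-of-squares identity and two elementary inequalities. All lower bounds come from a single gluing construction.
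\end{abstract}
\maketitle

\section{Introduction and main results}

Our subject is the size of the maximal function of a BMO function. The Hardy--Littlewood operator is bounded on BMO by a theorem of Bennett, DeVore, and Sharpley~\cite{bds}, and Bennett~\cite{bennett} proved that it takes values in the smaller class BLO of Coifman and Rochberg~\cite{cr}. The sharp dyadic form of this fact was found by Os\c{e}kowski, Slavin, and Vasyunin~\cite{osv}. Here we obtain their results by a much shorter argument. We begin with the notation.

Let $\D$ be the family of dyadic cubes in $\rn$ and $\D(Q)$ the family of those contained in $Q$. We write $\av\vf J$ for the average of a real-valued function $\vf$ over $J$. Null sets are ignored, and infima of functions are essential infima. Put
$$
\|\vf\|_{\BMO^d(\rn)}=\sup_{J\in\D}\big(\av{\vf^2}J-\av\vf J^2\big)^{1/2},\qquad
\|\vf\|_{\BLO^d(\rn)}=\sup_{J\in\D}\big(\av\vf J-\inf_J\vf\big).
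$$
Restricting the first supremum to $\D(Q)$ defines $\|\vf\|_{\BMO^d(Q)}$. The natural and the classical dyadic maximal operators are
$$
N\vf(x)=\sup_{x\in J\in\D}\av\vf J,\qquad M\vf=N|\vf|.
$$

For $\alpha\in(0,1/2]$, let $\tau=\alpha^{-1/2}-\alpha^{1/2}$. Define a continuous function $G$ on $[0,1]$ by $G(0)=0$ and
\begin{equation}\label{G}
G(m)=m\Big(k\tau+\frac1z-z\Big)\quad\text{for } m=\alpha^kz^2,\quad \sqrt\alpha\le z\le1,\quad k=0,1,\dots,
\end{equation}
and let
\begin{equation}\label{F}
\F_\alpha(t)=\max_{0\le m\le1}\big[G(m)+(1-t)m\big],\qquad \Phi_n=\F_{2^{-n}}.
\end{equation}
The main theorem reads as follows.

\begin{theorem}[\cite{osv}]\label{main}
Let $Q\in\D$ and $\vf\in L^1_{loc}(\rn)$. Suppose that $\sigma=\|\vf\|_{\BMO^d(Q)}$ and $L=\inf_QN\vf$ are finite, and put $t=L-\av\vf Q$. Then
\begin{equation}\label{m1}
\av{N\vf}Q\le L+\sigma\,\Phi_n(t/\sigma),
\end{equation}
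the last term being $0$ if $\sigma=0$. The function $\Phi_n$ is convex and strictly decreasing on $[0,\infty)$, and $\Phi_n\big(k(2^{n/2}-2^{-n/2})\big)=2^{-nk}$ for $k=0,1,\dots$ In particular, whenever $N\vf$ is finite almost everywhere,
\begin{equation}\label{m2}
\|N\vf\|_{\BLO^d(\rn)}\le\|\vf\|_{\BMO^d(\rn)}.
\end{equation}
Inequality~\eqref{m1} is sharp for every choice of $Q$, $L$, $t\ge0$, and $\sigma>0$. Both inequalities also hold for $M$, with $L=\inf_QM\vf$ and $t=L-\av{|\vf|}Q$. The constant $1$ in~\eqref{m2} is best possible for both operators.
\end{theorem}

\begin{remark}
In~\cite{osv} the BMO norm is normalized in the proof, and the last term of~\eqref{m1} is printed as $\sigma\Phi_n(t)$. We have stated the scale-invariant form. It agrees with the printed one for $\sigma=1$ and implies it for $\sigma<1$. For $\sigma>1$ and $t>0$, the sharpness of~\eqref{m1} shows that the division by $\sigma$ is necessary. That~\eqref{F} defines the same function as in~\cite{osv} is seen from formula~\eqref{explicit} below.
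\end{remark}

The upper estimates hold on the more general trees of Slavin and Vasyunin~\cite{sv}.

\begin{definition}
Let $(X,\mu)$ be a measure space with $0<\mu(X)<\infty$. An \emph{$\alpha$-tree} is a family $\T=\bigcup_{j\ge0}\T_j$ of measurable sets, where $\T_0=\{X\}$ and $\T_{j+1}$ is obtained by partitioning each $J\in\T_j$ into \emph{children} of measure at least $\alpha\mu(J)$. The subtree with root $K\in\T$ is denoted by $\T(K)$, and its generations by $\T_j(K)$.
\end{definition}

The differentiation property required in~\cite{osv,sv} will not be needed. The norms in $\BMO(\T)$ and $\BLO(\T)$ and the operators $N_\T$ and $M_\T$ are defined as above, using $\mu$-averages over the elements of $\T$. Note that $\D(Q)$ is a $2^{-n}$-tree.

\begin{theorem}[\cite{osv}]\label{trees}
Let $\T$ be an $\alpha$-tree and $K\in\T$. Suppose that $\sigma=\|\vf\|_{\BMO(\T(K))}$ and $L=\inf_KN_\T\vf$ are finite, and put $t=L-\av\vf K$. Then
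\begin{equation}\label{t1}
\av{N_\T\vf}K\le L+\sigma\,\F_\alpha(t/\sigma).
\end{equation}
The function $\F_\alpha$ is convex and strictly decreasing on $[0,\infty)$, and $\F_\alpha(k\tau)=\alpha^k$ for $k=0,1,\dots$ In particular, $\|N_\T\vf\|_{\BLO(\T)}\le\|\vf\|_{\BMO(\T)}$. Both inequalities also hold for $M_\T$, with $L=\inf_KM_\T\vf$ and $t=L-\av{|\vf|}K$.
\end{theorem}

Let us compare our argument with the one in~\cite{osv}, the only earlier proof known to us. There, a Bellman candidate is assembled from solutions of the Monge--Amp\`ere equation on infinitely many subdomains of a parabolic strip. Most of the work goes into proving that it is $\alpha$-concave. This requires a criterion from~\cite{sv}, a Hessian computation, and a long case analysis of chords leaving the strip. We instead stop when the average of $\vf$ first exceeds $L$, fix the resulting family of sets, and run an induction in terms of its density. This is still an induction of Bellman type, but its bounds are quadratic polynomials in the density, and the inductive step takes about a page. The Bellman function of~\cite{osv} is not needed for the two theorems above. We recover it afterwards, in Theorem~\ref{bellman}.

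Several ingredients are borrowed. Lemma~\ref{local} is an observation from~\cite{osv}, and Lemma~\ref{DS} is a form of the martingale inequality of Dubins and Schwarz~\cite{ds}. Both are proved here in a few lines. The idea of integrating a maximal function over a set of prescribed measure and then optimizing that measure appears in Melas's work~\cite{melas} on $L^p$. A related optimization is used in~\cite[Section~5]{osv} to guess the first piece of the candidate. Our lower bounds use the same extremal splittings as~\cite[Section~3]{osv}, merged into one construction. What is new is Lemma~\ref{key} and the derivation of the upper bounds from it.

In Section~\ref{upper} we state this key estimate and deduce the upper bounds. Section~\ref{converse} establishes sharpness. The key estimate is proved in Section~\ref{keyproof}, and Section~\ref{howto} explains where it comes from.

\section{Stopping families, the key estimate, and the Bellman function}\label{upper}

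\subsection{Properties of the local maximal function}
Let $N_K=N_{\T(K)}$ be the natural maximal operator of the subtree with root $K$. The first lemma applies equally to $\T$ and to $\D$.

\begin{lemma}\label{local}
Let $L=\sup\{\av\vf R\colon K\subset R\in\T\}$. Then $\inf_KN_\T\vf=L$. If $L$ is finite, then
\begin{equation}\label{loc}
N_\T\vf=L+\big(N_K(\vf-L)\big)^+\quad\text{on }K.
\end{equation}
\end{lemma}
\begin{proof}
On $K$ we have $N_\T\vf=\max\{L,N_K\vf\}$, which gives~\eqref{loc}. The maximal elements $I\in\T(K)$ with $\av\vf I>L$ are disjoint, and they cannot cover $K$ because $\av\vf K\le L$. Hence $N_\T\vf=L$ on a subset of $K$ of positive measure.
\end{proof}

\begin{lemma}\label{DS}
If $\vf\in L^2(K)$, then $\av{(N_K\vf)^+}K\le\av\vf K+\av{\vf^2}K^{1/2}$.
\end{lemma}
\begin{proof}
Let $g_{-1}=0$, and let $g_j=\max\{g_{j-1},\av\vf J\}$ on each $J\in\T_j(K)$. On such a $J$, the constant $g_{j-1}$ is either kept or replaced by the constant closest to $\vf$ in $L^2(J)$. Hence $\av{(g_j-\vf)^2}K$ does not increase with $j$, and so $\av{g_j-\vf}K\le\av{\vf^2}K^{1/2}$. It remains to note that $g_j\uparrow(N_K\vf)^+$.
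\end{proof}

\subsection{Stopping families and the key estimate}
Assume that $\|\vf\|_{\BMO(\T(K))}\le1$, and for $J\in\T(K)$ write
$$
a_J=\av\vf J,\qquad v_J=\av{\vf^2}J-\av\vf J^2\in[0,1].
$$
A \emph{stopping family} is a finite, possibly empty, family $\E$ of disjoint elements of $\T(K)$. Given $\E$, for each $J\in\T(K)$ not strictly contained in a member of $\E$ put
$$
m_J=\sum_{I\in\E,\ I\subset J}\frac{\mu(I)}{\mu(J)},\qquad
D_J=\sum_{I\in\E,\ I\subset J}\frac{\mu(I)}{\mu(J)}\Big(a_I-a_J-\frac{1-v_I}2\Big).
$$

\begin{lemma}\label{stop}
We have $\av{(N_K\vf)^+}K\le\sup_\E\big[(a_K+1)m_K+D_K\big]$.
\end{lemma}
\begin{proof}
Consider the maximal elements $I\in\T(K)$ with $a_I>0$. The function $(N_K\vf)^+$ equals $N_I\vf$ on each of them and vanishes elsewhere. Lemma~\ref{DS}, applied to $\vf-a_I$ on $I$, gives
$$
\av{N_I\vf}I\le a_I+\sqrt{v_I}\le a_I+1-\frac{1-v_I}2.
$$
Multiply by $\mu(I)/\mu(K)$, sum over a finite family $\E$ of these elements, and let $\E$ exhaust them.
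\end{proof}

The next lemma is the only place in the proof of the upper bounds where the lower bound on the measure of children is used. It is proved in Section~\ref{keyproof}. Set $z_0=1$, and $z_k=1/\sqrt\alpha$ for $k\ge1$.

\begin{lemma}[The key estimate]\label{key}
Let $k\ge0$ be an integer such that $w:=\alpha^{-k}m_J\le1$, and let $0<z\le z_k$. Then
\begin{equation}\label{keyineq}
\alpha^{-k}D_J\le k\tau w+\frac z2\,(v_J-w)+\frac{w(1-w)}{2z}.
\end{equation}
\end{lemma}

Choosing $z=\sqrt w$, we obtain in particular
\begin{equation}\label{DG}
D_K\le G(m_K)-\frac{\alpha^j\zeta}2\,(1-v_K)\quad\text{if }m_K=\alpha^j\zeta^2,\quad\sqrt\alpha\le\zeta\le1,\quad j\ge0.
\end{equation}
We also need the shape of $G$ and $\F_\alpha$. Let $\rho=\frac12(\alpha^{-1/2}+\alpha^{1/2})>1$.

\begin{lemma}\label{shape}
The function $G$ is concave, and for $k\ge1$ its right derivative at $\alpha^k$ is $k\tau-\rho$. The function $\F_\alpha$ is convex and strictly decreasing on $[0,\infty)$, and
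\begin{equation}\label{explicit}
\F_\alpha(t)=
\begin{cases}
\frac12\alpha^k(z+z^3),& t=k\tau+1+\frac12\big(\frac1z-3z\big),\ \ \sqrt\alpha\le z\le1,\ \ k\ge0;\\[2pt]
\alpha^k(k\tau+1-t),& k\tau+1-\rho\le t\le k\tau,\ \ k\ge1.
\end{cases}
\end{equation}
In particular, $\F_\alpha(k\tau)=\alpha^k$.
\end{lemma}
\begin{proof}
For $m=\alpha^kz^2\in(\alpha^{k+1},\alpha^k)$ we have $G'(m)=k\tau+\frac12(\frac1z-3z)$, which decreases in $m$. At $m=\alpha^k$, $k\ge1$, the derivative drops from $k\tau-1$ to $k\tau-\rho$. Thus $G$ is concave. The maximum in~\eqref{F} is therefore attained at $m=\alpha^kz^2$ in the first case of~\eqref{explicit} and at $m=\alpha^k$ in the second, which gives the stated values. These cases cover all $t\ge0$. Finally, $\F_\alpha$ is a maximum of affine functions of $t$, always attained at one with negative slope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees} and of the inequalities in Theorem~\ref{main}]
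If $\sigma=0$, the maximal function equals $L$ on $K$. Otherwise, apply Lemma~\ref{stop} to $(\vf-L)/\sigma$, for which $a_K=-t/\sigma$. We have $D_K\le G(m_K)$ by~\eqref{DG}, and trivially so if $\E$ is empty. By~\eqref{loc},
$$
\frac{\av{N_\T\vf}K-L}\sigma\le\max_{0\le m\le1}\big[(1-t/\sigma)m+G(m)\big]=\F_\alpha(t/\sigma).
$$
Since $t\ge0$, the right-hand side is at most $\F_\alpha(0)=1$, and the norm inequality follows. Taking absolute values does not increase variances, so the same argument applies to $(|\vf|-L)/\sigma$ and gives the statements for $M_\T$. For Theorem~\ref{main}, use the tree $\D(Q)$.
\end{proof}

\subsection{The Bellman function and the candidate}
The rest of this section is not needed for Theorems~\ref{main} and~\ref{trees}. The Bellman function of~\cite{osv}, modeled on that of Nazarov and Treil~\cite{nt}, is defined for $x_1\le L$ and $0\le x_2-x_1^2\le1$. Its value $\boldsymbol B^n(x,L)$ is the supremum of $\av{N\vf}Q$ over all $\vf$ such that
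\begin{equation}\label{test}
\|\vf\|_{\BMO^d(Q)}\le1,\qquad\av\vf Q=x_1,\qquad\av{\vf^2}Q=x_2,
\end{equation}
and $\sup_{Q\subset R\in\D}\av\vf R=L$. The last condition can always be met by setting $\vf=L$ outside $Q$. Hence, by Lemma~\ref{local},
$$
\boldsymbol B^n(x,L)=L+\mathcal B(x_1-L,\,x_2-2Lx_1+L^2),
$$
where $\mathcal B(x)$ is the supremum of $\av{(N_Q\vf)^+}Q$ subject to~\eqref{test}, defined on
$$
\Omega_*=\{x\colon x_1\le0,\ 0\le x_2-x_1^2\le1\}.
$$

We describe the candidate $B$ in the parametrization of~\cite[Section~4.1]{osv}. For $k\ge0$ and $\sqrt\alpha\le z\le z_k$, let $u=\frac12(z-\frac1z)-k\tau-1$, and let $\ell_{k,z}$ be the line segment
\begin{equation}\label{segment}
x_1=u+y,\qquad x_2-x_1^2=y\Big(z+\frac1z-y\Big),\qquad 0\le y\le\min\Big\{z,\frac1z\Big\}.
\end{equation}
For $x\in\Omega_*$, put
\begin{equation}\label{B}
B(x)=
\begin{cases}
x_1+\sqrt{x_2},& x_2\le1;\\
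\frac12\alpha^k(1+z^2)\,y,& x\in\ell_{k,z}.
\end{cases}
\end{equation}
To see that this defines $B$ on $\Omega_*$, fix $v=x_2-x_1^2$. The corresponding point of $\ell_{k,z}$ has $x_1=z-\sqrt{c^2-v}-k\tau-1$, where $c=\frac12(z+\frac1z)$. This is strictly increasing in $z$: for $z\le1$ because $c$ decreases, and for $z>1$ because the derivative is at least $1-c/z>0$. Moreover, $\ell_{k,\sqrt\alpha}=\ell_{k+1,1/\sqrt\alpha}$. So $x_1$ sweeps $(-\infty,-\sqrt{1-v}\,]$ exactly once, and the segments foliate $\Omega_*\cap\{x_2\ge1\}$. The formulas in~\eqref{B} agree where they overlap, namely on $\ell_{0,1}$ and on each $\ell_{k,\sqrt\alpha}$.

\subsection{The Bellman theorem}

\begin{theorem}[\cite{osv}]\label{bellman}
For $\alpha=2^{-n}$ we have $\mathcal B=B$ on $\Omega_*$.
\end{theorem}

We prove the two inequalities separately. The first holds on every $\alpha$-tree.

\begin{lemma}\label{BleB}
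If $\|\vf\|_{\BMO(\T(K))}\le1$ and $x=(\av\vf K,\av{\vf^2}K)\in\Omega_*$, then $\av{(N_K\vf)^+}K\le B(x)$.
\end{lemma}
\begin{proof}
For $x_2\le1$ this is Lemma~\ref{DS}. Let $x\in\ell_{k,z}$, so that $x_1+1+k\tau=y+\frac12(z-\frac1z)$. For every real $w$,
\begin{align*}
P(w)&:=(x_1+1+k\tau)w+\frac z2\,(v_K-w)+\frac{w(1-w)}{2z}\\
&\phantom{:}=yw-\frac{w^2}{2z}+\frac z2\,v_K\le\frac z2\,(y^2+v_K)=\alpha^{-k}B(x).
\end{align*}
By Lemma~\ref{stop}, it suffices to bound $(x_1+1)m_K+D_K$ by some value of $\alpha^kP$. If $m_K\le\alpha^k$, Lemma~\ref{key} does this.

If $m_K>\alpha^k$, use~\eqref{DG}, in which $j<k$ and thus $\alpha^j\zeta\ge\alpha^{k-1/2}\ge\alpha^kz$. The concave function $(x_1+1)m+G(m)$ does not increase for $m\ge\alpha^k$, since its right derivative at $\alpha^k$ is $x_1+1+k\tau-\rho\le\frac12(z+\frac1z)-\rho\le0$. Therefore,
\[
(x_1+1)m_K+D_K\le\alpha^k(x_1+1+k\tau)-\frac{\alpha^kz}2\,(1-v_K)=\alpha^kP(1).\qedhere
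\]
\end{proof}

\begin{lemma}\label{BgeB}
For $\alpha=2^{-n}$ we have $\mathcal B\ge B$ on $\Omega_*$.
\end{lemma}
This is proved at the end of the next section.

\section{The converse inequalities and optimizing sequences}\label{converse}

In this section $\alpha=2^{-n}$ and $Q\in\D$ is fixed. Let $\A$ be the set of bounded functions $\psi$ on $Q$ with
$$
\av\psi Q=0,\qquad\av{\psi^2}Q=1,\qquad\|\psi\|_{\BMO^d(Q)}=1.
$$
It contains, for instance, any function equal to $1$ on half of $Q$ and to $-1$ on the rest.

\begin{lemma}\label{glue}
Let $\psi\in\A$, $z\ge\sqrt\alpha$, and $0\le\theta\le\min\{1,z^2\}$. There is a bounded function $\eta$ on $Q$ such that $\|\eta\|_{\BMO^d(Q)}\le1$,
\begin{equation}\label{moments}
\av\eta Q=\frac\theta z,\qquad\av{\eta^2}Q-\av\eta Q^2=1-(1-\theta)\Big(1-\frac\theta{z^2}\Big),
\end{equation}
and, for every real $u$,
\begin{equation}\label{gain}
\av{(u+N_Q\eta)^+}Q\ge\theta\,\av{(u+\tfrac1z+N_Q\psi)^+}Q.
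\end{equation}
\end{lemma}
\begin{proof}
We will select disjoint dyadic cubes filling the proportion $\theta$ of $Q$. Let $\eta$ be a rescaled copy of $\psi+\frac1z$ on each of them and $0$ elsewhere. Then~\eqref{moments} and~\eqref{gain} hold, and the variance of $\eta$ is at most $1$ on every dyadic subcube of a selected cube. On any other $J\in\D(Q)$, the variance is given by~\eqref{moments} with $\theta$ replaced by the proportion $\theta_J$ of $J$ that is selected. So it is enough to arrange that $\theta_J\le\max\{\theta,\alpha\}$ for these $J$.

If $\theta=1$, select $Q$. Otherwise, write $1-\theta=(1-\alpha)^j(1-\kappa\alpha)$ with an integer $j\ge0$ and $0\le\kappa<1$. Select one child of $Q$, then one child of each unselected child, and so on, for $j$ generations. In each remaining cube of generation $j$, take disjoint dyadic subcubes (possibly infinitely many) filling the proportion $\kappa$ of it, and select one child of each.

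Suppose that $J$ lies in no selected cube. If its generation is $i\le j$, then $1-\theta_J=(1-\alpha)^{j-i}(1-\kappa\alpha)\ge1-\theta$. If $i>j$, then the selected cubes meeting $J$ have disjoint parents contained in $J$, so $\theta_J\le\alpha$.
\end{proof}

For $p\in\mathbb R$, let $\beta(p)=\sup_{\psi\in\A}\av{(p+N_Q\psi)^+}Q$.

\begin{lemma}\label{beta}
For all $p\in\mathbb R$ and $m\in[0,1]$, we have $\beta(p)\ge G(m)+(1+p)m$.
\end{lemma}
\begin{proof}
Take $\theta=z^2$ and $u=p-z$ in Lemma~\ref{glue}. Then $\eta-z\in\A$, and so
\begin{equation}\label{rec}
\beta(p)\ge z^2\beta\Big(p+\frac1z-z\Big),\qquad\sqrt\alpha\le z\le1.
\end{equation}
Since $N_Q\psi\ge0$ for $\psi\in\A$, we also have $\beta(p)\ge p+\beta(0)$, and $\beta(0)$ is finite by Lemma~\ref{DS}. Thus~\eqref{rec} gives $\beta(0)\ge z-z^3+z^2\beta(0)$, that is, $\beta(0)\ge z$ for $\sqrt\alpha\le z<1$. It follows that $\beta(p)\ge p+1$ for all $p$. Now apply~\eqref{rec} $k$ times with $\sqrt\alpha$ and once with $z$:
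$$
\beta(p)\ge\alpha^kz^2\Big(p+k\tau+\frac1z-z+1\Big).
$$
This is the claim for $m=\alpha^kz^2$. The case $m=0$ is trivial.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{main}]
Given $L$, $t\ge0$, and $\sigma>0$, choose $\psi_j\in\A$ approaching the supremum $\beta(-t/\sigma)$. Let $\vf_j=L-t+\sigma\psi_j$ on $Q$ and $\vf_j=L$ elsewhere. By Lemma~\ref{local}, these functions have the prescribed $L$, $t$, and $\sigma$. By~\eqref{loc} and Lemma~\ref{beta},
$$
\av{N\vf_j}Q\longrightarrow L+\sigma\beta(-t/\sigma)\ge L+\sigma\Phi_n(t/\sigma).
$$
So~\eqref{m1} is sharp. For $t=0$ and $\sigma=1$, we have $\|\vf_j\|_{\BMO^d(\rn)}=1$ and $\av{N\vf_j}Q-\inf_QN\vf_j\to1$, so~\eqref{m2} is sharp. Each $\vf_j$ is bounded, and adding a constant makes it non-negative without changing these two quantities. Hence~\eqref{m2} is sharp for $M$ as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{BgeB}]
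Let $x\in\ell_{k,z}$, with $u$ and $y$ as in~\eqref{segment}, and take $\theta=zy$ in Lemma~\ref{glue}. By~\eqref{moments}, the function $u+\eta$ satisfies~\eqref{test}. By~\eqref{gain} and Lemma~\ref{beta} with $m=\alpha^k$,
$$
\mathcal B(x)\ge zy\,\beta\Big(u+\frac1z\Big)\ge zy\,\alpha^k\Big(u+\frac1z+k\tau+1\Big)=B(x).
$$
If $x_2=s^2$ with $0<s\le1$, multiply by $s$ the test functions for the point $(x_1/s,1)\in\ell_{0,1}$. This gives $\mathcal B(x)\ge x_1+s=B(x)$. At the origin both functions vanish.
\end{proof}

\section{The proof of the key estimate}\label{keyproof}

\begin{proof}[Proof of Lemma~\ref{key}]
If $J$ contains no member of $\E$, then $w=D_J=0$ and~\eqref{keyineq} is clear. If $J\in\E$, then $k=0$, $w=1$, and $D_J=\frac12(v_J-1)\le\frac z2(v_J-1)$, because $z\le1$. Since $\E$ is finite, we may now argue by induction up the tree. Assume that the lemma holds for each child of $J$, with all admissible $k$ and $z$.

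Fix $k$ and $z$ admissible for $J$. If $I$ is $J$ or one of its children, let $w_I=\alpha^{-k}m_I$, and for $\lambda>0$ let
\begin{equation}\label{S}
S_I(\lambda)=k\tau w_I+\frac{1-w_I}2\Big(\lambda+\frac{w_I}\lambda\Big)-\frac\lambda2\,(1-v_I)-\alpha^{-k}D_I.
\end{equation}
Inequality~\eqref{keyineq} says that $S_J(z)\ge0$.

\smallskip
\noindent{\bf Step 1: a sum of squares.}
Let $p_I=\mu(I)/\mu(J)\ge\alpha$. With sums taken over the children of $J$, we have $a_J=\sum p_Ia_I$, $w_J=\sum p_Iw_I$, and
\begin{align*}
v_J&=\sum p_Iv_I+\sum p_I(a_I-a_J)^2,\\
w_J(1-w_J)&=\sum p_Iw_I(1-w_I)+\sum p_I(w_I-w_J)^2,\\
\alpha^{-k}D_J&=\sum p_I\alpha^{-k}D_I+\sum p_I(a_I-a_J)(w_I-w_J).
\end{align*}
Therefore,
\begin{equation}\label{squares}
S_J(\lambda)=\sum p_IS_I(\lambda)+\frac1{2\lambda}\sum p_I\big(\lambda(a_I-a_J)-(w_I-w_J)\big)^2.
\end{equation}
Call a child \emph{light} if $w_I\le1$ and \emph{heavy} otherwise. For a light child, the induction hypothesis gives $S_I(\lambda)\ge0$ for $0<\lambda\le z_k$. If all children are light, \eqref{squares} with $\lambda=z$ finishes the proof. So assume that there is a heavy child. Then $k\ge1$ and $z_k=1/\sqrt\alpha$.

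\smallskip
\noindent{\bf Step 2: a heavy child gives a surplus.}
Let $w_I=r^2$ with $r>1$. Then
\begin{equation}\label{regular}
\alpha r^2\le p_Iw_I\le w_J\le1.
\end{equation}
Hence the induction hypothesis applies to $I$ with $k-1$ in place of $k$ and $\sqrt\alpha\,r$ in place of $z$. After division by $\alpha$, it reads
$$
\alpha^{-k}D_I\le(k-1)\tau r^2+\frac r{\sqrt\alpha}\,(1-\alpha r^2)-\frac r{2\sqrt\alpha}\,(1-v_I).
$$
Let $\sqrt\alpha\,r^2\le\lambda\le1/\sqrt\alpha$. The convex function $\lambda+r^2/\lambda$ equals $(1+\alpha r^2)/\sqrt\alpha$ at both ends of this interval, so it is no larger inside. Insert these two bounds in~\eqref{S} and discard the non-negative term $\frac12(r/\sqrt\alpha-\lambda)(1-v_I)$. Since $\sqrt\alpha\,\tau=1-\alpha$, we get
\begin{equation}\label{surplus}
\begin{aligned}
\sqrt\alpha\,S_I(\lambda)&\ge(1-\alpha)r^2-\tfrac12(r^2-1)(1+\alpha r^2)-r(1-\alpha r^2)\\
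&=\tfrac12(r-1)^2(1-\alpha r^2)\ge0.
\end{aligned}
\end{equation}

\smallskip
\noindent{\bf Step 3: the surplus pays for a change of parameter.}
Now let $r^2$ be the largest of the numbers $w_I$, and fix $\lambda=\sqrt\alpha\,r^2$. By~\eqref{regular}, $\lambda\le1/\sqrt\alpha$. We have shown that $S_I\ge0$ on $[\lambda,1/\sqrt\alpha]$ for every child $I$, light or heavy. If $z\ge\lambda$, then $S_J(z)\ge0$ by~\eqref{squares}.

Let $z<\lambda$. Keeping only a heaviest child in~\eqref{squares}, and using~\eqref{surplus} and $p_I\ge\alpha$, we find
\begin{equation}\label{have}
S_J(\lambda)\ge\frac{\sqrt\alpha}2\,(r-1)^2(1-\alpha r^2).
\end{equation}
On the other hand, \eqref{S} and $v_J\le1$ give
$$
S_J(\lambda)-S_J(z)\le\frac{1-w_J}2\Big[\lambda-z-w_J\Big(\frac1z-\frac1\lambda\Big)\Big].
$$
By~\eqref{regular}, we have $0\le1-w_J\le1-\alpha r^2$, and the expression in brackets is at most
$$
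\Big(\lambda+\frac{\alpha r^2}\lambda\Big)-\Big(z+\frac{\alpha r^2}z\Big)\le\sqrt\alpha\,(r^2+1)-2\sqrt\alpha\,r=\sqrt\alpha\,(r-1)^2.
$$
Thus $S_J(\lambda)-S_J(z)$ does not exceed the right-hand side of~\eqref{have}, and $S_J(z)\ge0$.
\end{proof}

\section{How to find the key estimate}\label{howto}

This section is motivation only. The gluing behind~\eqref{rec} multiplies the measure of a stopping set by $z^2\ge\alpha$ and raises its average, relative to that of the root, by $\frac1z-z$. Taking $k$ steps of the largest size and one shorter step gives density $m=\alpha^kz^2$ and total rise $G(m)/m$. This suggests the bound $D_J\le G(m_J)$, from which $\F_\alpha$ is obtained by the Legendre transform~\eqref{F}.

An induction must also keep track of the variance. For $k=0$, the right-hand side of~\eqref{keyineq} is what the Cauchy--Schwarz inequality, with a free parameter $z$, gives for the covariance of $\vf$ and the indicator of the stopping set. For general $k$, we rescale the density by $\alpha^k$ and add the rise $k\tau$.

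Finally, the choice of $\lambda$ in Step~3 is dictated by the largest step. There, one child has $p_I=\alpha$, $v_I=1$, and $w_I=r^2$. The other children miss the stopping set, and on them $\vf$ equals $a_I-1/\sqrt\alpha$. For this splitting, the squares in~\eqref{squares} vanish exactly when $\lambda=\sqrt\alpha\,r^2$.

\begin{thebibliography}{9}

\bibitem{bennett}
C. Bennett, \emph{Another characterization of BLO}, Proc. Amer. Math. Soc. \textbf{85} (1982), 552--556.

\bibitem{bds}
C. Bennett, R. A. DeVore, R. Sharpley, \emph{Weak-$L^\infty$ and BMO}, Ann. of Math. (2) \textbf{113} (1981), 601--611.

\bibitem{cr}
R. R. Coifman, R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. \textbf{79} (1980), 249--254.

\bibitem{ds}
L. E. Dubins, G. Schwarz, \emph{A sharp inequality for sub-martingales and stopping-times}, Ast\'erisque \textbf{157--158} (1988), 129--145.

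\bibitem{melas}
A. D. Melas, \emph{The Bellman functions of dyadic-like maximal operators and related inequalities}, Adv. Math. \textbf{192} (2005), 310--340.

\bibitem{nt}
F. Nazarov, S. Treil, \emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis}, Algebra i Analiz \textbf{8} (1996), no.~5, 32--162.

\bibitem{osv}
A. Os\c{e}kowski, L. Slavin, V. Vasyunin, \emph{The $\BMO\to\BLO$ action of the maximal operator on $\alpha$-trees}, Algebra i Analiz \textbf{31} (2019), no.~5, 106--153; arXiv:1908.04028. Statements and section numbers are cited from the arXiv version.

\bibitem{sv}
L. Slavin, V. Vasyunin, \emph{Inequalities for BMO on $\alpha$-trees}, Int. Math. Res. Not. (2016), no.~13, 4078--4102; arXiv:1501.00097.

\end{thebibliography}

\end{document}
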